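\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\Sur}{\mathit{Sur}}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}
\newcommand{\cp}{\smallsmile}

\begin{document}

\title{The shortest Cartan coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cartan coboundary is a natural cochain whose coboundary is the difference between the two sides of the Cartan formula. We give a closed formula for the mod $2$ Cartan $i$-coboundary as a sum of $\binom{\lfloor i/2\rfloor+2}{2}$ surjections. We prove that no formula in the Surjection operad is shorter, and that for odd $i$ ours is the only one of this length. Polynomial length fails in the two natural generalizations. For arbitrary algebras over the Barratt-Eccles operad, the least length lies asymptotically between $0.549\cdot 2^i$ and $0.6\cdot 2^i$. At odd primes it is exponential, whichever surjections are chosen to represent the reduced powers.
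\end{abstract}

\section{Introduction}

The Steenrod squares of a product of mod $2$ cohomology classes are given by the \textbf{Cartan formula} \cite{SE62}
\[
Sq^k(xy)=\sum_{j=0}^k Sq^j(x)\,Sq^{k-j}(y).
\]
Both sides have preferred cocycle representatives, built from Steenrod's \textbf{cup-$i$ products} \cite{Ste47}. To prove the formula at the cochain level is to find, for each $i\geq0$ and all cocycles $\alpha$ and $\beta$, a natural cochain with coboundary
\begin{equation}\label{eq:cartan}
(\alpha\cp_0\beta)\cp_i(\alpha\cp_0\beta)\ +\sum_{j+k=i}(\alpha\cp_j\alpha)\cp_0(\beta\cp_k\beta).
\end{equation}

Let us recall what is known. Medina-Mardones \cite{MM20} constructed such \textbf{Cartan coboundaries} for all $i$ and all algebras over the Barratt-Eccles operad $\E$. His formula acts on the cochains of a space through the Surjection operad $\Sur$ of \cite{MS03,BF04}, whose basis elements are words in a finite alphabet. Low degree instances are used in the theory of fermionic phases, see \cite{KT17}. The method was later applied to the Adem relations by Brumfiel, Medina-Mardones and Morgan \cite{BMM21}. Cantero-Mor\'an and Medina-Mardones \cite{CM23} extended it to the Cartan formula at odd primes, using the cup-$(p,i)$ products of \cite{KM21}. Brumfiel and Morgan \cite{BM23} develop a general recursive approach to such constructions, and they stress how large the resulting formulae are. As far as we know, no lower bound on the size of a Cartan coboundary has been given.

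The goal of this paper is to find the shortest one. Our main result, Theorem \ref{thm:main}, says that the sum of words
\begin{equation}\label{eq:zeta}
\zeta_i=\sum_{\substack{j,\,m\,\geq\,1\\ 2j+2m\,\leq\, i+4}}(12)^j\,(31)^m\underbrace{4343\cdots}_{i+5-2j-2m},
\end{equation}
applied to $\alpha\otimes\alpha\otimes\beta\otimes\beta$, is a Cartan coboundary, and that \emph{no element of the Surjection operad with fewer terms is}. For odd $i$, it is the only one of its length up to relabeling equal inputs. The sizes compare as follows; the first two rows are computed in the appendix.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccccc|c}
$i$ & 0&1&2&3&4&5& in general\\ \hline
simplices in the formula of \cite{MM20} &1&3&6&11&20&37& $2^i+i$\\
words left after its reduction to $\Sur$ &1&2&4&6&9&12& $\lfloor (i+2)^2/4\rfloor$\\
words in $\zeta_i$, the minimum &1&1&3&3&6&6& $\binom{\lfloor i/2\rfloor+2}{2}$
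\end{tabular}
\end{center}

One would like formulae of polynomial length in the full generality of \cite{MM20} and \cite{CM23}, that is, for all $\E$-algebras and at all primes. We show that neither exists. Theorem \ref{thm:BE} gives a Cartan coboundary for $\E$-algebras with at most $\frac35 2^i+i+2$ simplices, and shows that $(\frac12\ln3-o(1))\,2^i$ are necessary. Theorem \ref{thm:odd} shows that at an odd prime both the reduced powers and their Cartan coboundaries need exponentially many words. We do not determine the exact constant in the first case or the exact exponent in the second.

Throughout, we count the basis elements in a formula that does not depend on the degrees of $\alpha$ and $\beta$. Our bounds do not concern nested expressions, nor the number of monomials in a fixed small degree, where further relations hold.

We take the operadic formulation of the problem from \cite{MM20}, as well as the chain $\Pi_i$ of Section \ref{sec:BE}. The principle that a long non-zero cup product forces exponentially many simplices, which underlies Theorems \ref{thm:BE} and \ref{thm:odd}, appears in the work of Avvakumov and Karasev \cite{AK21}, generalizing a theorem of B\'ar\'any and Lov\'asz \cite{BL82}.

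\section{Conventions and preliminaries}

We work over $\F_p$, with $p=2$ except in this section and in Section \ref{sec:odd}. Operads are graded homologically. Cochains of simplicial sets are normalized, and $|\alpha|\geq 0$ is the usual degree of a cochain $\alpha$.

\subsection{The Surjection operad}

We recall what we need from \cite{MS03,BF04}. The module $\Sur(r)_n$ has as basis the \textbf{words} $u=u_0u_1\cdots u_{n+r-1}$ in the letters $1,\dots,r$ that contain every letter and have no two consecutive letters equal. A word violating either condition stands for $0$. Let $d_ku$ be the \textbf{face} obtained by deleting $u_k$. The differential is $\partial u=\sum_k\pm d_ku$, and $\Sigma_r$ acts, up to sign, by relabeling the letters. Signs will matter only in Section \ref{sec:odd}. The complex $\Sur(r)$ is a free resolution of the trivial $\F_p[\Sigma_r]$-module.

The word $1212\cdots$ with $i+2$ letters is the cup-$i$ product. We need two instances of operadic composition, both stated up to sign.
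\begin{itemize}
\item Substituting two words into $12$ concatenates them.
\item Substituting a product $v'v''$ for a letter $v$ gives a sum over the occurrences of $v$. The chosen occurrence becomes $v'v''$, the earlier ones become $v'$, and the later ones become $v''$.
\end{itemize}

The cochains of a simplicial set form a natural $\Sur$-algebra. A word $u$ with $M$ letters acts by
\begin{equation}\label{eq:cut}
u(\alpha_1\otimes\dots\otimes\alpha_r)\{0,\dots,d\}=\sum\pm\,\alpha_1(U_1)\cdots\alpha_r(U_r).
\end{equation}
The sum is over the \textbf{cuts} $0=n_0\leq\dots\leq n_M=d$. The interval $\{n_k,\dots,n_{k+1}\}$ is labeled by $u_k$, and $U_v$ is the union of the intervals labeled $v$. Cuts in which two intervals with the same label meet are omitted.

\subsection{The Barratt-Eccles operad}

The module $\E(r)_n$ has as basis the \textbf{simplices} $(\sigma_0,\dots,\sigma_n)$, where $\sigma_k\in\Sigma_r$ and consecutive entries are distinct. Faces delete one entry, and $\Sigma_r$ acts by left multiplication. Composition is given by the Eilenberg-Zilber shuffle map followed by composition of permutations. For $p=2$, the cup-$i$ product is the $i$-simplex of $\E(2)$ that starts at the identity. Table Reduction is an operad morphism $TR\colon\E\to\Sur$ preserving cup-$i$ products \cite{BF04}; its formula is recalled in the appendix.

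\subsection{Length and equivalence}

The \textbf{terms} of an element $Y$ of $\Sur(r)$ or $\E(r)$ are the basis elements appearing in it with non-zero coefficient. Their number $\ell(Y)$ is the \textbf{length} of $Y$.

Let $W=\Sigma_{r_1}\times\Sigma_{r_2}\subseteq\Sigma_r$, where $r=r_1+r_2$ and $r_2$ may be $0$. We say $Y$ and $Y'$ are \textbf{equivalent}, written $Y\equiv Y'$, if they agree in the $W$-coinvariants. Equivalent elements take the same value on $\alpha^{\otimes r_1}\otimes\beta^{\otimes r_2}$, provided that $p=2$ or that $\alpha$ and $\beta$ have even degree. Since $W$ permutes the basis freely, up to sign, the coinvariants have a basis indexed by the orbits, and $Y\equiv0$ if and only if $\sum_{g\in W}gY=0$.

Our lower bounds rest on the fact that cocycles of large degree satisfy no other relations.

\begin{lemma}\label{lem:faithful}
Let $Y\in\Sur(r)_n$ and let $a,b\geq 2(n+r)+1$ be integers, both even if $p$ is odd. If $Y(\alpha^{\otimes r_1}\otimes\beta^{\otimes r_2})=0$ for all cocycles on standard simplices with $|\alpha|=a$ and $|\beta|=b$, then $Y\equiv0$.
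\end{lemma}

\begin{proof}
Put $\overline Y=\sum_{g\in W}gY$. Let $a_v=a$ for $v\leq r_1$ and $a_v=b$ otherwise. Applying the polarization identity
\[
\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\Big(\sum_{v\in S}\alpha_v\Big)^{\otimes k}=\sum_{g\in\Sigma_k}\alpha_{g(1)}\otimes\dots\otimes\alpha_{g(k)}
\]
to each of the two arguments, we see that $\overline Y(\alpha_1\otimes\dots\otimes\alpha_r)=0$ for all cocycles with $|\alpha_v|=a_v$.

Fix a basis word $u$ with $M=n+r$ letters. Each letter occurs at most $(M+1)/2$ times, and $a_v+1\geq 2(M+1)$. So for some $d$ there is a cut for $u$ in which every interval has at least four vertices and each $U_v$ has exactly $a_v+1$ vertices. Let $z_v$ be the second vertex of an interval labeled $v$. Then $z_v$ and $z_v+1$ belong to $U_v$ and to no other $U_w$. Let $\alpha_v$ be the coboundary of the cochain dual to $U_v\setminus\{z_v\}$.

Suppose a word $u'$ with $M$ letters and a cut for it contribute to \eqref{eq:cut}. The corresponding faces have the form $U'_v=(U_v\setminus\{z_v\})\cup\{z'_v\}$. They cover $\{0,\dots,d\}$, so $z'_1,\dots,z'_r$ is a permutation of $z_1,\dots,z_r$. Hence $z_v+1$ lies only in $U'_v$. The edge $\{z_v,z_v+1\}$ lies in some interval of the new cut, so $z_v\in U'_v$, and therefore $U'_v=U_v$ for all $v$.

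Each edge $\{k,k+1\}$ is contained in exactly one $U_v$, so it has the same label in both cuts. These labels change $M-1$ times along $\{0,\dots,d\}$. It follows that $u'=u$ and that the two cuts agree. Thus $\overline Y(\alpha_1\otimes\dots\otimes\alpha_r)\{0,\dots,d\}$ is, up to sign, the coefficient of $u$ in $\overline Y$. We conclude that $\overline Y=0$.
\end{proof}

\section{Cartan coboundaries for $\Sur$-algebras}

From now until Section \ref{sec:odd}, $p=2$ and equivalence refers to the group
\[
V=\Sigma_2\times\Sigma_2=\{e,s,t,c\}\subseteq\Sigma_4,
\]
where $s$ exchanges $1$ and $2$, $t$ exchanges $3$ and $4$, and $c=st$.

\subsection{Cup-$i$ products and Cartan coboundaries}

\begin{definition}
Let $\mathcal O$ be $\Sur$ or $\E$. An element $Z\in\mathcal O(4)_{i+1}$ is a \textbf{Cartan $i$-coboundary} if, for all cocycles $\alpha$ and $\beta$ in any $\mathcal O$-algebra, the coboundary of $Z(\alpha\otimes\alpha\otimes\beta\otimes\beta)$ is \eqref{eq:cartan}.
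\end{definition}

Other arities and degrees need not be considered. Indeed, an operation of degree $n$ applied to $k$ copies of $\alpha$ and $l$ copies of $\beta$ has the required degree for all $|\alpha|$ and $|\beta|$ only when $k=l=2$ and $n=i+1$.

Let $L_x$ be the alternating word $\cdots1212$ with $x$ letters that ends in $2$. Let $R_y$ be the alternating word $4343\cdots$ with $y$ letters that begins with $4$. For $x,y\geq1$ and $m\geq0$ define
\[
w(x,m,y)=L_x\,(31)^m\,R_y,\qquad\qquad C_i=\sum_{x+2m+y=i+4}w(x,m,y),
\]
where the exponent denotes repetition. Note that $w(x,m,y)=0$ exactly when $m=0$ and $\min(x,y)=1$.

\begin{lemma}\label{lem:C}
In any $\Sur$-algebra, \eqref{eq:cartan} equals $C_i(\alpha\otimes\alpha\otimes\beta\otimes\beta)$.
\end{lemma}

\begin{proof}
The summand $(\alpha\cp_j\alpha)\cp_0(\beta\cp_k\beta)$ is given by $w(j+2,0,k+2)$. This accounts for the terms with $m=0$.

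The expression $(\alpha\cp_0\beta)\cp_i(\alpha\cp_0\beta)$ is a sum over the choices of one occurrence of each letter in the cup-$i$ word. Such a choice is a pair of positions $1\leq k<l\leq i+2$ of opposite parity. Both inputs are equal, so we may name the product inserted at position $k$ by $23$ and the one inserted at position $l$ by $14$. The resulting word is $w(k,\frac{l-k+1}{2},i+3-l)$, and each term of $C_i$ with $m\geq1$ arises exactly once.
\end{proof}

By Lemmas \ref{lem:faithful} and \ref{lem:C}, an element $Z\in\Sur(4)_{i+1}$ is a Cartan $i$-coboundary if and only if
\begin{equation}\label{eq:criterion}
\partial Z\equiv C_i .
\end{equation}
Moreover, \eqref{eq:criterion} already follows if $Z$ has the defining property for simplicial cocycles in a single pair of degrees $|\alpha|,|\beta|\geq2i+9$.

\subsection{Statement of the main theorem}

Let $I$ be the set of triples $(x,m,y)$ of positive integers with $x$ even and $x+2m+y=i+5$. The element \eqref{eq:zeta} is
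\[
\zeta_i=\sum_{(x,m,y)\in I}w(x,m,y).
\]

\begin{theorem}\label{thm:main}
Let $i\geq0$.
\begin{enumerate}
\item The element $\zeta_i$ is a Cartan $i$-coboundary of length $\binom{\lfloor i/2\rfloor+2}{2}$.
\item Every Cartan $i$-coboundary in $\Sur$ has length at least $\binom{\lfloor i/2\rfloor+2}{2}$. This holds even if it is only required to work for simplicial cocycles in one pair of degrees $|\alpha|,|\beta|\geq2i+9$.
\item If $i$ is odd, every Cartan $i$-coboundary in $\Sur$ of this length is equivalent to $\zeta_i$. If $i$ is even, there is one that is not.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

The proof uses three lemmas. The first computes $\partial\zeta_i$. Put
\[
w'(x,m,y)=L_x\,1\,(31)^m\,R_y,\qquad w''(x,m,y)=L_x\,(31)^m\,3\,R_y,
\]
and let $w$, $w'$ and $w''$ be $0$ when $x\leq0$ or $y\leq0$.

\begin{lemma}\label{lem:boundary}
We have $\partial\zeta_i\equiv C_i$.
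\end{lemma}

\begin{proof}
Deleting an interior letter of an alternating word gives $0$. So only the ends of $L_x$, $(31)^m$ and $R_y$ contribute to the boundary, and for $(x,m,y)\in I$ we get
\begin{align*}
\partial w(x,m,y)={}&w(x-1,m,y)+w(x,m,y-1)\\
&+w'(x-2,m,y)+w'(x,m-1,y)\\
&+w''(x,m,y-2)+w''(x,m-1,y).
\end{align*}
Now sum over $I$. The first line gives each term of $C_i$ with $m\geq1$ once: those with odd first index come from the first summand, and the others from the second.

Let $J$ be the set of triples with $x\geq2$ even, $m\geq0$, $y\geq1$ and $x+2m+y=i+3$. In each of the other two lines, the indices of the second summand run through $J$. Those of the first summand, after discarding $x\leq 0$ and $y\leq 0$, run through the triples in $J$ with $m\geq1$. After cancellation we are left with
\[
\sum_{(x,0,y)\in J}\big(L_x1R_y+L_x3R_y\big)\equiv\sum_{(x,0,y)\in J}\big(w(x+1,0,y)+w(x,0,y+1)\big).
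\]
This is the sum of the terms of $C_i$ with $m=0$.
\end{proof}

For the lower bound, give the letters $1,2$ the color $\ca$ and the letters $3,4$ the color $\cb$. The \textbf{pattern} of a word is its sequence of colors, and its \textbf{blocks} are the maximal runs of one color. Equivalent words have the same pattern. The pattern of $w(x,m,y)$ is
\[
\pi(x,m,y)=\ca^x(\cb\ca)^m\cb^y .
\]
It has $2m+2$ blocks and determines $(x,m,y)$. We call $\pi(x,m,y)$ a \textbf{test pattern} if $x,y\geq2$, $m\geq0$ and $x+2m+y=i+4$. Its \textbf{parity} is that of $x$.

For a test pattern $\pi$, let $\phi_\pi\colon\Sur(4)_i\to\F_2$ be the linear map equal to $1$ on the basis words with pattern $\pi$ and to $0$ on the others. We say that a basis word $z\in\Sur(4)_{i+1}$ \textbf{meets} $\pi$ if $\phi_\pi(\partial z)=1$. Since $\phi_\pi$ is $V$-invariant and $\phi_\pi(C_i)=1$, we have:
\begin{equation}\label{eq:meets}
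\text{if $\partial Z\equiv C_i$, then every test pattern is met by some term of $Z$.}
\end{equation}

\begin{lemma}\label{lem:meets}
A basis word meets at most two test patterns. If it meets two, then for some $x,m,y$ its own pattern is $\pi(x,m+1,y)$ and it meets $\pi(x+1,m,y)$ and $\pi(x,m,y+1)$. In particular, it meets at most one test pattern of each parity.
\end{lemma}

\begin{proof}
Let $z$ be a basis word and $\pi=\pi(x,m,y)$ a test pattern. Consider a block of $z$ with at least two letters. It is alternating, so deleting one of its interior letters gives $0$. Deleting its first or its last letter gives two words with the same pattern and with no equal consecutive letters. If that pattern is $\pi$, both words contain all four letters, because $x,y\geq2$. So the block contributes $0$ to $\phi_\pi(\partial z)$.

Thus, if $z$ meets $\pi$, then $\pi$ arises by deleting a one-letter block of $z$. Either this block is at an end of $z$, or its two neighbors merge into a block with at least two letters. In $\pi$, only the first and last blocks are that long. Hence the pattern of $z$ has one of the forms
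\[
\text{(i)}\ \ \ca^{x-k}\,\cb\,\ca^{k}\,(\cb\ca)^m\,\cb^y\quad(1\leq k\leq x),\qquad\qquad
\text{(ii)}\ \ \ca^x\,(\cb\ca)^m\,\cb^{k}\,\ca\,\cb^{y-k}\quad(1\leq k\leq y).
\]
In case (i), $\pi$ is obtained from it by deleting the first $\cb$, and in case (ii) by deleting the last $\ca$. So $z$ meets at most two test patterns.

If it meets two, its pattern has both forms, with different parameters. By (ii), it begins with $\ca$ and every $\ca$-block after the first has one letter. So $k=1$ in (i), and the pattern of $z$ is $\pi(x',m'+1,y')$ for some $x',m',y'$. Deleting the first $\cb$ or the last $\ca$ gives the two patterns in the statement.
\end{proof}

The even test patterns are indexed by the pairs $j\geq1$, $m\geq0$ with $2j+2m\leq i+2$. Their number is therefore $|I|=\binom{\lfloor i/2\rfloor+2}{2}$.

\begin{lemma}\label{lem:unique}
If $i$ is odd, $\partial Z\equiv C_i$ and $\ell(Z)=|I|$, then $Z\equiv\zeta_i$.
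\end{lemma}

\begin{proof}
Since $i$ is odd, exchanging $x$ and $y$ shows that there are also $|I|$ odd test patterns. By \eqref{eq:meets} and Lemma \ref{lem:meets}, every term of $Z$ meets exactly two test patterns, and every test pattern is met by exactly one term.

For fixed $m$, the terms of $Z$ thus divide the possible first indices $2,3,\dots,i+2-2m$ into pairs of consecutive integers. These pairs must be $\{2,3\},\{4,5\},\dots$. Hence $Z$ has exactly one term $z(x,m,y)$ with pattern $\pi(x,m,y)$ for each $(x,m,y)\in I$, and no others. Here $x$ and $y$ are both even.

We prove $z(x,m,y)\equiv w(x,m,y)$ by descending induction on $m\geq1$. The words $w(x-1,m,y)$ and $w(x,m,y-1)$ are terms of $C_i$, so each is equivalent to a face of some $z(x',m',y')$. A face with $2m+2$ blocks can arise in two ways.

The first is that $m'=m+1$ and a one-letter block is deleted. By induction, a non-zero face of this kind is equivalent to $w'(x',m,y')$ or $w''(x',m,y')$. In $w'$ the first letter of color $\cb$ has equal neighbors, and in $w''$ the last letter of color $\ca$ has equal neighbors. Neither happens in a word $w(\cdot,m,\cdot)$, so this case is excluded.

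The second is that $m'=m$ and a letter of the first or last block is deleted. Comparing parities, we find that $w(x-1,m,y)$ is equivalent to $z(x,m,y)$ with a letter of color $\ca$ deleted, and $w(x,m,y-1)$ to $z(x,m,y)$ with a letter of color $\cb$ deleted. So the letters of color $\cb$ in $z(x,m,y)$ spell $3^mR_y$ up to the action of $t$, and those of color $\ca$ spell $L_x1^m$ up to the action of $s$. Together with the pattern, this determines $z(x,m,y)$ up to equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemma \ref{lem:boundary} and the criterion \eqref{eq:criterion}. Under the hypothesis of (2) we have $\partial Z\equiv C_i$. By \eqref{eq:meets} and Lemma \ref{lem:meets}, $Z$ then has at least as many terms as there are even test patterns. This proves (2).

For odd $i$, part (3) is Lemma \ref{lem:unique}. For even $i$, consider the involution that reverses words and exchanges $1\leftrightarrow3$ and $2\leftrightarrow4$. It commutes with $\partial$, preserves equivalence, and sends $w(x,m,y)$ to $w(y,m,x)$. So it fixes $C_i$ and sends $\zeta_i$ to a Cartan $i$-coboundary of the same length. The terms of this coboundary have first blocks of odd length, so it is not equivalent to $\zeta_i$.
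\end{proof}

\section{Cartan coboundaries for $\E$-algebras}\label{sec:BE}

\subsection{Bar notation}

For $g_1,\dots,g_n\in V$ write
\[
[g_1|\cdots|g_n]=(e,\,g_1,\,g_1g_2,\,\dots,\,g_1\cdots g_n)\in\E(4)_n .
\]
This is $0$ if some $g_k=e$. We extend the notation multilinearly to entries in $\F_2[V]$. Up to equivalence, $\partial$ is the bar differential: inner faces multiply adjacent entries, and outer faces apply the augmentation to the first or last entry. Put $\gamma=s+t$. It has augmentation $0$ and satisfies
\[
\gamma^2=0,\qquad c\gamma=\gamma,\qquad s\gamma=t\gamma=e+c .
\]
We write $g^{(k)}$ for $k$ consecutive entries equal to $g$.

Let $\tau\in\Sigma_4$ exchange $2$ and $3$. The first summand of \eqref{eq:cartan} is given by the simplex $F_i=(\tau,c\tau,\dots,c^i\tau)$. The summand $(\alpha\cp_j\alpha)\cp_0(\beta\cp_k\beta)$ is given by the sum of the shuffles of $[s^{(j)}]$ and $[t^{(k)}]$, and these sums add up to $[\gamma^{(i)}]$. In the free $\E$-algebra on two cocycles, the part of weight two in each generator is the complex of $V$-coinvariants of $\E(4)$. Therefore $Z\in\E(4)_{i+1}$ is a Cartan $i$-coboundary if and only if
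\begin{equation}\label{eq:criterionE}
\partial Z\equiv F_i+[\gamma^{(i)}].
\end{equation}

\subsection{Statement of the bounds}

Define $K_0=0$ and
\begin{gather*}
K_1=[c|t],\qquad K_2=[c|t|\gamma],\qquad K_3=[c|t|\gamma|\gamma]+[c|c|c|t],\\
K_4=[c|t|s|c|c]+[\gamma|s|c|t|\gamma]+[c|t|s|t|\gamma]+[c|t|t|s|\gamma].
\end{gather*}
The lengths of $K_0,\dots,K_4$ are $0,1,2,5,9$. For $i=4q+r$ with $0\leq r\leq3$, put
\[
\Pi_i=\sum_{k=0}^i(\tau,c\tau,\dots,c^k\tau,\,c^k,\dots,c^i),\qquad
\xi_i=\Pi_i+\sum_{j=0}^{q-1}\big[c^{(4j)}\big|K_4\big|\gamma^{(i-4j-4)}\big]+\big[c^{(4q)}\big|K_r\big].
\]
The chain $\Pi_i$ is the value on the cup-$i$ product of the homotopy $H_1$ of \cite{MM20}. The remaining terms replace the Shih homotopy used there.

\begin{theorem}\label{thm:BE}
The element $\xi_i$ is a Cartan $i$-coboundary in $\E$ of length at most $\frac35\,2^i+i+2$. Every Cartan $i$-coboundary in $\E$ has length at least
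\[
\sum_{\substack{1\leq k\leq i\\ k\text{ odd}}}\frac{2^{i-k}}{k}=\Big(\frac{\ln3}{2}-o(1)\Big)\,2^i .
\]
\end{theorem}

\subsection{Proof of the bounds}

\begin{lemma}\label{lem:K}
For $0\leq r\leq4$ we have $\partial K_r\equiv[\gamma^{(r)}]+[c^{(r)}]$. Moreover, $\partial[c|K]\equiv[c|\partial K]$ if every summand of $K$ begins with $c$ or $\gamma$, and $\partial[K|\gamma]\equiv[\partial K|\gamma]$ if every summand of $K$ ends with $c$ or $\gamma$.
\end{lemma}

\begin{proof}
Let $g$ be $c$ or $\gamma$. The first two faces of $[c|g|\cdots]$ add up to $[c|\cdots]$ if $g=c$ and to $0$ if $g=\gamma$. The same holds for the last two faces of $[\cdots|g|\gamma]$, with $[\cdots|\gamma]$ in place of $[c|\cdots]$. This proves the two rules.

The cases $r\leq2$ are immediate, and the case $r=3$ follows from $K_3=[K_2|\gamma]+[c|c|K_1]$. For $r=4$, add the identities
\begin{align*}
\partial[c|t|s|c|c]&\equiv[c|c|c|c]+[\gamma|s|c|c]+[c|t|\gamma|c],\\
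\partial[\gamma|s|c|t|\gamma]&\equiv[\gamma|s|s|\gamma]+[\gamma|t|t|\gamma]+[c|c|t|\gamma]+[\gamma|s|c|c],\\
\partial\big([c|t|s|t|\gamma]+[c|t|t|s|\gamma]\big)&\equiv[\gamma|s|t|\gamma]+[\gamma|t|s|\gamma]+[c|c|t|\gamma]+[c|t|\gamma|c].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
In $\partial\Pi_i$, the faces deleting $c^k\tau$ or $c^k$ from the $k$-th term telescope to $F_i+[c^{(i)}]$. The other faces add up to $(e+c)\Pi_{i-1}\equiv0$, where $\Pi_{-1}=0$. By Lemma \ref{lem:K}, the boundary of the rest of $\xi_i$ telescopes to $[\gamma^{(i)}]+[c^{(i)}]$. So $\xi_i$ satisfies \eqref{eq:criterionE}. Its length is at most
\[
i+1+9\sum_{j=0}^{q-1}2^{i-4j-4}+\ell(K_r)=i+1+\tfrac35(2^i-2^r)+\ell(K_r)\leq\tfrac35\,2^i+i+2 .
\]

For the lower bound, choose a $V$-equivariant map $\Sigma_4\to V$ sending both $e$ and $\tau$ to $e$. It induces a chain map from $\E(4)$ to the normalized bar complex of $V$ that does not increase length. So it suffices to bound the length of a bar chain $Z$ with $\partial Z=[c^{(i)}]+[\gamma^{(i)}]$.

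Let $\lambda$ be the homomorphism from $V$ to the additive group of the free associative algebra $\F_2\langle S,T\rangle$ with $\lambda(s)=S$ and $\lambda(t)=T$. Define
\[
\Psi[g_1|\cdots|g_i]=\lambda(g_1)\cdots\lambda(g_i).
\]
Since $\lambda$ is additive, $\Psi\partial=0$. The \textbf{weight} of a basis element is its number of entries equal to $c$. The image under $\Psi$ of a basis element of weight $h$ has $2^h$ monomials.

Fix an odd $k\leq i$. Let $\Psi_k$ agree with $\Psi$ on basis elements of weight less than $k$ and vanish on the others. Then $\Psi_k(\partial Z)=(S+T)^i$, which has $2^i$ monomials.

Let $z$ be a term of $Z$ of weight $h$. At most $2h$ of its non-zero faces have weight $h-1$, namely those involving an entry $c$. At most two have weight $h$, and these are outer faces. The rest have weight $h+1$. There are four cases.
\begin{itemize}
\item If $h>k$, then $\Psi_k(\partial z)=0$ by definition.
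\item If $h<k-1$, then $\Psi_k(\partial z)=\Psi(\partial z)=0$.
\item If $h=k$, then $\Psi_k(\partial z)$ has at most $2k\cdot2^{k-1}=k2^k$ monomials.
\item If $h=k-1$, then it has at most $2(k-1)2^{k-2}+2\cdot2^{k-1}\leq k2^k$ monomials.
\end{itemize}
So $Z$ has at least $2^{i-k}/k$ terms of weight $k-1$ or $k$. These sets of terms are disjoint for distinct odd $k$, which gives the bound. Finally, $\sum_{k\text{ odd}}2^{-k}/k=\frac12\ln3$.
\end{proof}

\section{Odd primes}\label{sec:odd}

\subsection{Statement of the bound}

Let $p$ be an odd prime, let $n\geq1$, and put $i=2n(p-1)$. We say that $\psi\in\Sur(p)_i$ \textbf{represents the reduced powers} if, for every $k\geq n$ and every simplicial cocycle $\alpha$ of degree $2k$, the cochain $\psi(\alpha^{\otimes p})$ is a cocycle representing $\nu_kP^{k-n}[\alpha]$, where $\nu_k\in\F_p^\times$ depends only on $k$. The cup-$(p,i)$ product of \cite{KM21} is one such element.

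\begin{theorem}\label{thm:odd}
If $\psi\in\Sur(p)_i$ represents the reduced powers, then $\ell(\psi)\geq2^n$. Suppose in addition that $Z\in\Sur(2p)_{i+1}$ satisfies
\[
\delta Z(\alpha^{\otimes p}\otimes\beta^{\otimes p})=\psi\big((\alpha\cp_0\beta)^{\otimes p}\big)-\sum_j\psi'_j(\alpha^{\otimes p})\cp_0\psi''_j(\beta^{\otimes p})
\]
for all simplicial cocycles of even degrees, where the $\psi'_j,\psi''_j\in\Sur(p)$ are any elements whose degrees add up to $i$. Then
\[
\ell(Z)\geq\frac{2^n}{i+2p+1}.
\]
\end{theorem}

There are at most $(2p)^{i+2p+1}$ words in $\Sur(2p)_{i+1}$, so exponential growth is the true order. Table Reduction sends a simplex of $\E(2p)_{i+1}$ to at most $\binom{i+2p}{2p-1}$ words. Hence an exponential lower bound also holds in $\E$, which is the setting of \cite{CM23}.

\subsection{Proof of the bound}

We use the signs of Adamaszek and Jones \cite{AJ13}. Their complex is isomorphic to those of \cite{MS03,BF04} by a map that only changes the signs of basis words, see \cite[Part II]{BM23}. With these signs,
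\[
\partial u=\sum_k(-1)^kd_ku,\qquad g\cdot u=\mathrm{sgn}(g)\,g(u_0)g(u_1)\cdots .
\]

Let $X$ be the simplicial set whose $k$-simplices are all the words $u_0\cdots u_k$ in the letters $1,\dots,p$. Up to a shift, functionals on $\Sur(p)$ are the normalized cochains on $X$ that vanish on words missing a letter. Such a functional is $\Sigma_p$-invariant exactly when relabeling by $g$ multiplies it by $\mathrm{sgn}(g)$. On $X$ we use $\delta\theta=\theta\circ\partial$, and we write the cup product as juxtaposition:
\[
(\theta\theta')(u_0\cdots u_{k+l})=\theta(u_0\cdots u_k)\,\theta'(u_k\cdots u_{k+l}).
\]

Let $\varepsilon(u_0\cdots u_{p-1})$ be the sign of the word if it is a permutation, and $0$ otherwise. This is a cocycle: a word with $p+1$ letters has either no face that is a permutation, or two such faces whose contributions cancel.

\begin{lemma}\label{lem:mu}
There is a normalized $(2p-3)$-cochain $\mu$ on $X$, unchanged by relabeling, such that $\varepsilon^2$ and $\varepsilon^2-\frac12\delta\mu$ have disjoint supports.
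\end{lemma}

\begin{proof}
Define
\[
\mu(u_0\cdots u_{2p-3})=\varepsilon(u_0\cdots u_{p-1})\,\varepsilon(u_{p-2}\cdots u_{2p-3}).
\]
It is normalized and unchanged by relabeling. Suppose $\varepsilon^2(u)\neq0$, so that $u_0\cdots u_{p-1}$ and $u_{p-1}\cdots u_{2p-2}$ are permutations. We show that $\delta\mu(u)=2\varepsilon^2(u)$.

The letter $u_{p-1}$ occurs only once in $u$, so $\mu(d_{p-1}u)=0$. For $k\leq p-2$ we have
\[
\mu(d_ku)=\varepsilon(u_0\cdots\widehat{u}_k\cdots u_p)\,\varepsilon(u_{p-1}\cdots u_{2p-2}).
\]
This vanishes except for the unique such $k$ with $u_k=u_p$, where it equals $(-1)^{p-1-k}\varepsilon^2(u)$. For $k\geq p$ we have
\[
\mu(d_ku)=\varepsilon(u_0\cdots u_{p-1})\,\varepsilon(u_{p-2}\cdots\widehat{u}_k\cdots u_{2p-2}).
\]
This vanishes except for the unique such $k$ with $u_k=u_{p-2}$, where it equals $(-1)^{k-p+1}\varepsilon^2(u)$. Since $p$ is odd, each of these two faces contributes $\varepsilon^2(u)$ to $\delta\mu(u)$.
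\end{proof}

\begin{lemma}\label{lem:nonzero}
The functional $\varepsilon^{2n+1}$ is non-zero on every non-zero class in $H_i(\Sur(p)_{\Sigma_p})$.
\end{lemma}

\begin{proof}
This group is $H_i(\Sigma_p;\F_p)$. It is a quotient of $H_i(\mathbb Z/p;\F_p)$, so it has dimension at most one. It therefore suffices to find one cycle on which $\varepsilon^{2n+1}$ does not vanish.

Read the letters modulo $p$, put $h=(p-1)/2$ and $M=(2n+1)h$, and consider
\[
\omega=\sum_{a_1,\dots,a_M\in\mathbb Z/p}(1,\,a_1,\,a_1+1,\,\dots,\,a_M,\,a_M+1).
\]
This is the standard cycle $[N|\rho|\cdots|N|\rho]$ in the mod $p$ bar complex of $\mathbb Z/p$, where $\rho$ is the generator and $N$ is the sum of the group elements. Indeed, its first face vanishes and the others cancel in consecutive pairs. Cyclic relabelings are even, so $\omega$ defines a cycle in $\Sur(p)_{\Sigma_p}$.

A letter $a$ followed by $h$ pairs $(a_k,a_k+1)$ is a permutation exactly when the pairs are $(a+1,a+2),\dots,(a+p-2,a+p-1)$ in some order. All $h!$ of these permutations are even. Hence $\varepsilon^{2n+1}(\omega)=(h!)^{2n+1}\neq0$.
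\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Lemma \ref{lem:faithful}, applied to $\partial\psi$ with $W=\Sigma_p$, the element $\psi$ is a cycle in $\Sur(p)_{\Sigma_p}$. It is not a boundary there. Otherwise $\psi(\alpha^{\otimes p})$ would be a coboundary for every cocycle of degree $2n$, contradicting $P^0=\mathrm{id}$.

Put $\theta_0=\varepsilon^2$ and $\theta_1=\varepsilon^2-\frac12\delta\mu$, and consider the $2^n$ functionals
\[
\varepsilon\,\theta_{j_1}\cdots\theta_{j_n},\qquad j_1,\dots,j_n\in\{0,1\}.
\]
They are invariant cocycles on $\Sur(p)$. By the Leibniz rule, any two differ by the coboundary of an invariant functional. So, by Lemma \ref{lem:nonzero}, all of them are non-zero on $\psi$. By Lemma \ref{lem:mu}, their supports are pairwise disjoint. Hence $\ell(\psi)\geq2^n$.

For the second claim, replace $\psi$ by an equivalent element whose terms lie in distinct $\Sigma_p$-orbits. This does not change the hypotheses, so we still have $\ell(\psi)\geq2^n$. Let $F\in\Sur(2p)_i$ be obtained from $\psi$ by substituting the product of the letters $v$ and $p+v$ for each letter $v$. Let $G$ be the sum of the concatenations of the $\psi'_j$, in the letters $1,\dots,p$, with the $\psi''_j$, in the letters $p+1,\dots,2p$. Lemma \ref{lem:faithful} with $W=\Sigma_p\times\Sigma_p$ gives $\partial Z\equiv F-G$.

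For a term $u$ of $\psi$, let $\widehat u$ be the word obtained by inserting $p+v$ after the last occurrence of each $v$. The words $\widehat u$ are exactly the terms of $F$ in which each of $p+1,\dots,2p$ occurs once. They lie in distinct $W$-orbits, since deleting these letters recovers $u$. In each $\widehat u$ some letter greater than $p$ precedes a letter at most $p$, which never happens in a term of $G$. So at least $2^n$ orbits have non-zero coefficient in $F-G$. Each term of $Z$ has $i+2p+1$ faces, and the bound follows.
\end{proof}

\appendix

\section{Explicit examples}

\begin{example}
The first shortest Cartan coboundaries are
\begin{align*}
\zeta_0&=12314,\\
\zeta_1&=123143,\\
\zeta_2&=1231434+1212314+1231314,\\
\zeta_3&=12314343+12123143+12313143,\\
\zeta_4&=123143434+121231434+123131434+121212314+121231314+123131314 .
\end{align*}
For instance,
\[
\partial\zeta_1=(23143+12314)+(12143+12343).
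\]
On $\alpha\otimes\alpha\otimes\beta\otimes\beta$, the first pair gives $(\alpha\cp_0\beta)\cp_1(\alpha\cp_0\beta)$. The second gives $(\alpha\cp_1\alpha)\cp_0(\beta\cp_0\beta)+(\alpha\cp_0\alpha)\cp_0(\beta\cp_1\beta)$.
\end{example}

\begin{example}
If $|\alpha|=|\beta|=1$, formula \eqref{eq:cut} gives
\[
\zeta_0(\alpha\otimes\alpha\otimes\beta\otimes\beta)\{0,1,2,3\}=\alpha\{0,2\}\,\alpha\{0,1\}\,\beta\{1,2\}\,\beta\{2,3\}.
\]
If $|\alpha|=1$ and $|\beta|=2$, it gives
\begin{align*}
\zeta_1(\alpha\otimes\alpha\otimes\beta\otimes\beta)\{0,1,2,3,4\}={}&\alpha\{0,1\}\,\alpha\{0,1\}\,\beta\{1,3,4\}\,\beta\{1,2,3\}\\
&+\alpha\{0,2\}\,\alpha\{0,1\}\,\beta\{1,2,4\}\,\beta\{2,3,4\}.
\end{align*}
\end{example}

\begin{example}
We justify the first two rows of the table in the introduction. Nothing else in the paper depends on this computation. The Cartan coboundary of \cite{MM20} is $\Pi_i+H$, where $H$ comes from the Shih homotopy. In bar notation, the closed formula for that homotopy reads
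\[
H=\sum_{k=1}^i\ \sum_{g}\ [c^{(i-k)}|t|g_1|\cdots|g_k],
\]
where $g$ runs over the sequences in $\{s,t\}^k$ with an odd number of entries $s$. So $\ell(\Pi_i+H)=(i+1)+(2^i-1)=2^i+i$.

Table Reduction treats the entries of a simplex as rows of letters. From each row in turn it takes a non-empty initial segment of the letters not yet retired, and retires all of that segment but its last letter. From the last row it takes all the remaining letters. The result is summed over all choices. A choice gives $0$ if some segment ends with the letter that begins the next one.

In a term of $H$, a step $t$ gives $0$ unless the letters $1$ and $2$ have been retired, and after that a step $s$ gives $0$. Every term has a step $t$ before a step $s$, so $TR(H)=0$.

Relabel the $k$-th term of $\Pi_i$ so that its first $k+1$ rows alternate between $1324$ and $2413$ and end with $1324$. The next row is then $1234$. The step from $1324$ to $1234$ gives $0$ unless $1$ has been retired and $2$ and $3$ have not. So $1$ is retired by taking $13$ from one of the $\lfloor k/2\rfloor+1$ rows $1324$, and all the other choices are forced. Up to equivalence, the resulting words are the $w''(x,m,y)$ with $x,m,y\geq1$ and $x+2m+y=i+4$, each appearing once. Their number is
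\[
\sum_{k=0}^i\big(\lfloor k/2\rfloor+1\big)=\lfloor(i+2)^2/4\rfloor .
\]
This exceeds $\ell(\zeta_i)$ for every $i\geq1$, and equals $2\ell(\zeta_i)$ when $i$ is odd.
\end{example}

\end{document}
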